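# A Single-Exponential PTAS and No FPTAS for the Pinwheel Problem

Claude

*Autonomous unpublished manuscript*

**Abstract.** The pinwheel problem asks whether $m$ recurring tasks can share one machine so that task $i$ runs at least once in every $a_i$ consecutive time slots. In the $(1+\epsilon)$-approximate problem, one must either refute the instance or certify that it becomes schedulable when all periods are multiplied by $1+\epsilon$. Kleinberg and Mishra gave a PTAS whose running time is a tower of exponentials of height $O(1/\epsilon)$. We determine the optimal dependence on $\epsilon$ up to a polynomial in the exponent. We give a deterministic algorithm that uses $O(m)+2^{\tilde O(1/\epsilon^3)}\log a_{\max}$ arithmetic operations and constructs the schedule. We also prove that there is no FPTAS unless P = NP, and that the Exponential Time Hypothesis rules out running time $2^{O(\epsilon^{-1/40})}$ times a polynomial. The lower bounds do not follow from the known strong NP-hardness of the exact problem, because the relaxation can make an instance schedulable however small $\epsilon$ is.

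## 1 Introduction

An instance of the pinwheel problem is a list $A=(a_1,\dots,a_m)$ of positive integers, the periods of $m$ recurring tasks. A machine performs one task in each time slot $t\in\mathbb Z$. The instance is *schedulable* if the slots can be assigned so that task $i$ is performed at least once in any $a_i$ consecutive slots. Holte et al. [6] introduced the problem to model a satellite ground station, and it has become a basic model of perpetual scheduling. Its density $D(A)=\sum_i 1/a_i$ must be at most $1$, and Kawamura [9] proved that density at most $5/6$ suffices.

The complexity of the exact problem was settled only recently. Holte et al. [6] placed it in PSPACE, and Kleinberg and Mishra [12] proved it NP-hard. Kobayashi, Lin and Swernofsky [13] then proved strong NP-completeness at density one, and Fotakis et al. [3] proved that the general problem is PSPACE-complete.

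Approximation is defined through Kawamura's real periods [9], which are studied further in [4]. A task of real period $a$ must occur at least $\lfloor L/a\rfloor$ times in any $L$ consecutive slots. Given an integer instance $A$, the *$(1+\epsilon)$-approximate problem* asks for a correct declaration either that $A$ is unschedulable or that $(1+\epsilon)A$ is schedulable. Algorithms for bamboo garden trimming solve this problem with factors $2$ [5], $4/3$ [9] and $9/7$ [16], among others. Kleinberg and Mishra [12] solved it for every fixed $\epsilon>0$, in time $m\cdot(2\uparrow\uparrow O(1/\epsilon))$. Here $2\uparrow\uparrow k$ is a tower of $k$ twos.

This leaves the true cost of approximation open between a polynomial and a tower. Strong NP-hardness usually excludes an FPTAS, because a small enough relaxation does not change the answer. That argument fails here. The instance $(2,3,6)$ is unschedulable, but repeating the word $1,2,1,3,1,2$ schedules $(1+\epsilon)\cdot(2,3,6)$ for *every* $\epsilon>0$. In effect, any positive $\epsilon$ allows each occurrence of each task to be one slot late.

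### 1.1 Our results and techniques

We show that the cost of approximation is exponential in a power of $1/\epsilon$.

- The $(1+\epsilon)$-approximate problem can be solved with
$$O(m)+2^{O(\epsilon^{-3}\log^2(2/\epsilon))}\cdot\log(2a_{\max})$$
arithmetic operations, where $a_{\max}$ is the largest period (Theorem 3.5).
- It is NP-hard when the periods and $1/\epsilon$ are written in unary, even at density one. Under the Exponential Time Hypothesis (ETH), it cannot be solved in time $2^{O(\epsilon^{-1/40})}$ times a polynomial in the input length (Theorem 4.8).

To our knowledge, these are the first elementary upper bound and the first hardness result for the approximate problem. The exponents $3$ and $1/40$ do not match, and we leave the exact exponent open. Section 5 gives consequences for bamboo garden trimming, pinwheel covering and the constant gap problem.

**Technical overview of the PTAS:** The scheme of [12], building on [11], looks for a range of periods, roughly from $\ell$ to $\ell^\ell$, that carries little density. The range must be this wide because a periodic schedule of the tasks below it can have length about $\ell^\ell$. Trying $\Theta(1/\epsilon)$ successive ranges produces the tower.

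We keep their idea of inserting a spare slot every $\Theta(1/\epsilon)$ steps, but we do not separate scales. Tasks are grouped into levels by the order of magnitude of their periods, and a task of period $a$ is located only up to a dyadic block of length about $\epsilon a$. All but $\tilde O(1/\epsilon)$ levels are *thin*, meaning that their density is $\tilde O(\epsilon)$.

Together, the thin levels may carry most of the density. We show that they can nevertheless all be served at a constant rate, at total cost $O(\epsilon)$. In any block, a thin level far below the block's own must already receive nearly its average share, and only $O(\log(1/\epsilon))$ levels are not far below.

The remaining levels have a joint state of $\tilde O(1/\epsilon^3)$ bits, however far apart their scales are. A doubling recursion in the style of Savitch [18] then searches all schedules without keeping a clock.

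**Technical overview of the hardness result:** We first show that a relaxed schedule of a density-one instance has a long window in which each task follows an arithmetic progression, up to a delay of one slot. On that window, a sum of sawtooth functions, one per task, varies by at most $1$.

We then encode 3-edge-coloring in a list of moduli with at most three prime factors each. If the graph is not colorable, no choice of residues covers all integers equally often. This forces a certain average of the list's sawtooth sum to vary by at least $1/4$. One list cannot defeat the allowed delay, but five lists on disjoint sets of primes can. Their variations add up to $5/4$ by the Chinese remainder theorem, and nearly all of this is visible in a window of polynomial length.

The use of primes as labels goes back to Mok et al. [17] and also appears in [12, 13]. Our analysis of uniform covers uses the elementary structure behind vanishing sums of roots of unity [1, 15], and we prove the cases we need.

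## 2 Preliminaries

A *schedule* is a map $\sigma:\mathbb Z\to[m]\cup\{\bot\}$, where $[m]=\{1,\dots,m\}$. A slot mapped to $\bot$ is a *holiday*. For an interval $I$ of integers, $\sigma_i(I)$ is the number of slots of $I$ assigned to task $i$. The schedule is *valid* for real periods $(a_1,\dots,a_m)$ if
$$\sigma_i(I)\ge\lfloor |I|/a_i\rfloor\qquad\text{for all } i \text{ and } I .$$
For integer periods this agrees with the definition in Section 1. Assigning holidays to arbitrary tasks preserves validity. An instance is *dense* if $D(A)=1$. A schedule is *exact* if the slots of each task $i$ form one residue class modulo $a_i$. We write $\{x\}$ for the fractional part of $x$, and $\mathbb N$ includes $0$.

**Lemma 2.1.** Suppose a task occurs at times $\dots<\tau_{-1}<\tau_0<\tau_1<\cdots$, and $\tau_{j+k}-\tau_j\le\lceil ka\rceil$ for all $j$ and all $k\ge1$. Then the task satisfies the constraint of period $a$.

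*Proof.* Let $I$ be an interval and $k=\lfloor |I|/a\rfloor$, so that $\lceil ka\rceil\le|I|$. If $\tau_j$ is the last occurrence before $I$, then $\tau_{j+1},\dots,\tau_{j+k}$ lie in $I$. ∎

The next lemma is the exact form of the partitioning property in [9].

**Lemma 2.2.** If an instance has an exact schedule, it still has one after a task of period $a$ is replaced by $k$ tasks of period $ka$.

*Proof.* Give the slots of the old task to the new tasks in rotation. ∎

We also use the classical theorem of Sylvester.

**Lemma 2.3.** For coprime $p,p'>1$, the set $p\mathbb N+p'\mathbb N$ does not contain $pp'-p-p'$, and it contains every larger integer.

## 3 A Single-Exponential PTAS for Pinwheel Scheduling

We describe the algorithm and outline its analysis here. The full proofs are in Appendix A. Fix an integer instance $A$ and $\epsilon\in(0,1]$, and set
$$n=\lceil 4/\epsilon\rceil,\qquad \lambda=\lceil\log_2(8n^2)\rceil,\qquad U=2^{3\lambda}.$$

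Task $i$ has *level* $0$ if $a_i<2n$. Otherwise its level is the integer $\ell\ge1$ with $n2^\ell\le a_i<2n2^\ell$. Its *span* is $c=\lceil a_i/2^\ell\rceil\le 2n$. The tasks of level $\ell$ and span $c$ form the *class* $\kappa=(\ell,c)$, of size $m_\kappa$. Empty classes are ignored. Let $J$ be the largest level, and put
$$\delta_\ell=\sum_c \frac{m_{(\ell,c)}}{c\,2^\ell}.$$
Since $c2^\ell\ge a_i$, we have $\sum_\ell\delta_\ell\le D(A)$.

Level $\ell$ and its classes are *thin* if $\ell>\lambda$ and $\delta_\ell\le 1/(4n\lambda)$. Otherwise they are *thick*. If $\sum_\ell\delta_\ell\le1$, the number of thick levels is at most $\lambda+1+4n\lambda\le5n\lambda$. For a thick level define
$$u_\ell=\max(1,2^\ell/U),\qquad X_\ell=\{0,u_\ell,2u_\ell,\dots,2^\ell\}.$$
The set $X_\ell$ has at most $U+1$ elements.

A *block of level $j$* is an interval $[k2^j,(k+1)2^j)$ with $k\in\mathbb Z$. Suppose that every class $\kappa=(\ell,c)$ makes $x_\kappa(B)$ *requests* in every block $B$ of level $\ell$. The *load* of a block $I$ is the total number of requests made in blocks contained in $I$, including $I$ itself. We call $x$ a *plan* if the following hold.

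- **(P1)** Each class $\kappa=(\ell,c)$ makes at least $m_\kappa$ requests in any $c$ consecutive blocks of level $\ell$.
- **(P2)** Each block of level $j\le J$ has load at most $(1+1/n)2^j$.
- **(P3)** For a thin class, $x_\kappa(B)=\lceil m_\kappa/c\rceil$ for all $B$. For a thick class, $x_\kappa(B)\in X_\ell$ for all $B$.

The algorithm decides whether a plan exists. A *$j$-state* lists, for each thick class $(\ell,c)$ with $\ell\le j$, a sequence of $c-1$ elements of $X_\ell$. These represent the numbers of requests in the class's last $c-1$ blocks. We write a $j$-state as $s=(s^-,s^0)$, where $s^0$ concerns level $j$ and $s^-$ concerns the lower levels.

At a thick level $j$, a *step* from $s^0$ chooses, for each class $\kappa$ of that level, a value $x_\kappa\in X_j$ whose sum with the listed values is at least $m_\kappa$. It appends $x_\kappa$ to the list and then drops the oldest entry. Let $\operatorname{cost}_j(s^0,t^0)$ be the least $\sum_\kappa x_\kappa$ over steps from $s^0$ to $t^0$, or $\infty$ if there is no such step. At a thin level, $s^0$ and $t^0$ are empty and $\operatorname{cost}_j=\sum_c\lceil m_{(j,c)}/c\rceil$.

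> **Algorithm 1: Approximation scheme for pinwheel scheduling**
>
> **Input:** integer instance $A$ and $\epsilon\in(0,1]$.
>
> 1. Compute the class sizes and the numbers $\delta_\ell$.
> 2. If $\sum_\ell\delta_\ell>1$, return "$A$ is unschedulable."
> 3. For $j=0,\dots,J$ and every pair $s,t$ of $j$-states, set
> $$T_j(s,t)=\operatorname{cost}_j(s^0,t^0)+\min_r\big(T_{j-1}(s^-,r)+T_{j-1}(r,t^-)\big).$$
> Here $r$ ranges over the $(j-1)$-states, and the minimum is read as $0$ for $j=0$. If $T_j(s,t)>(1+1/n)2^j$, replace it by $\infty$.
> 4. If the directed graph with arcs $\{(s,t):T_J(s,t)<\infty\}$ has a cycle (possibly a loop), return "$(1+\epsilon)A$ is schedulable." Otherwise return "$A$ is unschedulable."

**Lemma 3.1.** Algorithm 1 uses $O(m)+(J+1)\,2^{O(n^3\log^2n)}$ arithmetic operations. If it reaches Line 4, it finds a cycle if and only if a plan exists.

The entry $T_j(s,t)$ is the least load with which a block of level $j$ can lead from state $s$ to state $t$. Loads are table values and are not part of the state, so the number of states does not depend on the size of the periods.

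**Lemma 3.2.** If $A$ is schedulable, then $\sum_\ell\delta_\ell\le1$ and a plan exists.

We count the occurrences of each class in a valid schedule. We round the counts up for thick classes and replace them by a constant for thin classes. This creates four error terms in a block $I$, each at most $|I|/(4n)$.

**Lemma 3.3.** If a plan exists, then $(1+\epsilon)A$ is schedulable.

After one slot is inserted for every $n$, each block has room for its load. We place the requests from the lowest level upward and distribute the requests of a class among its tasks in rotation.

**Lemma 3.4.** When Algorithm 1 finds a cycle, it can build, within the same bound, a data structure for a valid schedule $\sigma$ of $(1+\epsilon)A$. The structure returns $\sigma(t)$ in time polynomial in the input length, $1/\epsilon$ and the length of $t$.

Since $J\le\log_2a_{\max}$, these four lemmas give our first main result.

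**Theorem 3.5.** Algorithm 1 solves the $(1+\epsilon)$-approximate pinwheel problem with
$$O(m)+2^{O(\epsilon^{-3}\log^2(2/\epsilon))}\cdot\log(2a_{\max})$$
arithmetic operations on integers of length polynomial in the input length and $1/\epsilon$. In the schedulable case it also constructs a representation of the schedule.

## 4 Hardness of Approximate Pinwheel Scheduling

We present the reduction here, with full proofs in Appendix B. The source problem is the following.

**Proposition 4.1** (Holyer [7]). It is NP-complete to decide whether a simple cubic graph has a proper edge coloring with three colors.

Holyer's reduction from 3-SAT has linear size. By the sparsification lemma [8], ETH therefore rules out time $2^{o(\nu)}$ on graphs with $\nu$ vertices.

We first encode a graph as a list of moduli.

> **Algorithm 2: The list $Q$ of a cubic graph**
>
> **Input:** a simple cubic graph $G=(V,E)$, and distinct odd primes $p_v$ $(v\in V)$ and $s_1,s_2,s_3$, with every $s_c>\max_vp_v^2$.
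>
> 1. For each edge $uv$ and color $c\in[3]$, add $s_c$ copies of $p_up_vs_c$.
> 2. For each edge $uv$, add $\min(p_u,p_v)-2$ copies of $p_up_v$.
> 3. For each vertex $v$ and color $c$, add $p_vs_c-p_v-s_c$ copies of $p_vs_c$.
> 4. For each input prime $\pi$, add $y_\pi\in\{0,\dots,\pi-1\}$ copies of $\pi$, chosen so that $w=\sum_{q\in Q}1/q$ is an integer.

Line 4 is always possible. Let $\Pi$ be the product of the input primes, and write the sum after Line 3 as $X/\Pi$. It suffices to solve $X+y_\pi\Pi/\pi\equiv0\pmod\pi$ for each $\pi$.

A *merge* replaces $\pi$ copies of a modulus $q$ by one copy of $q/\pi$, where $\pi$ is a prime factor of $q$. It preserves the sum of reciprocals.

**Lemma 4.2.** If $G$ is 3-edge-colorable, a sequence of merges turns $Q$ into $w$ copies of $1$.

The copies from Line 1 can be merged in two ways: toward their edge, or toward its two endpoints. Each edge needs two of its three colors merged the first way. Each pair of a vertex and a color needs one incident edge merged the second way.

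For the converse we need to allow overlapping residue classes, because the tasks of one list will share the timeline with other tasks.

**Lemma 4.3.** Choose a residue class for each entry of $Q$, modulo that entry. If every integer lies in the same number of chosen classes, then $G$ is 3-edge-colorable.

The reduction combines five lists.

> **Algorithm 3: Reduction from 3-edge-coloring, $\operatorname{red}(G)$**
>
> **Input:** a simple cubic graph $G$ with $\nu$ vertices.
>
> 1. Take the first $5\nu$ odd primes, and the first $15$ primes that exceed the square of the largest of them.
> 2. Run Algorithm 2 five times, on disjoint sets of these primes. Call the lists $Q_1,\dots,Q_5$ and their sums $w_1,\dots,w_5$.
> 3. Set $R=w_1+\dots+w_5$. For each entry $q$ of each list, give $A$ a task of period $Rq$.
> 4. Let $m$ be the number of tasks and $M$ the largest modulus. Set $H=9mRM^6$ and $\epsilon=1/\big((mRM+1)H\big)$.
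> 5. Return $(A,\epsilon)$.

**Lemma 4.4.** Algorithm 3 runs in polynomial time. The instance $A$ is dense, its periods are polynomial in $\nu$, and $1/\epsilon=O(\nu^{39})$.

**Lemma 4.5.** If $G$ is 3-edge-colorable, then $A$ has an exact schedule.

*Proof.* The instance with $R$ tasks of period $R$ has an exact schedule. By Lemma 4.2, reversing a sequence of merges turns this instance into $A$. Each reversed merge is the operation of Lemma 2.2. ∎

Soundness goes through the following notion. A schedule is *balanced* on an interval $W$ if it has no holidays in $W$ and
$$\big|\sigma_i(I)-|I|/a_i\big|\le1\qquad\text{for every task } i \text{ and every interval } I\subseteq W .$$

**Lemma 4.6.** Let $A$ be any dense integer instance and $H$ any positive integer, and suppose $1/\epsilon\ge(ma_{\max}+1)H$. If $(1+\epsilon)A$ is schedulable, then some schedule is balanced on an interval of $H$ slots.

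A task's surplus over its nominal rate can never drop by more than $1$, and the surpluses sum to zero. They can therefore reach new maxima only polynomially often.

**Lemma 4.7.** Let $A$ and $H$ be as in Algorithm 3. If $G$ is not 3-edge-colorable, then no schedule is balanced on an interval of $H$ slots.

This is the sawtooth argument from Section 1.1. We can now prove our second main result.

**Theorem 4.8.** Given a dense integer instance $A$ and an integer $1/\epsilon$, all written in unary, it is NP-hard to distinguish the case where $A$ is schedulable from the case where $(1+\epsilon)A$ is unschedulable. Hence the approximate pinwheel problem has no FPTAS unless P = NP. Under ETH, it has no algorithm with running time $2^{O(\epsilon^{-1/40})}$ times a polynomial in the input length.

*Proof.* Let $(A,\epsilon)=\operatorname{red}(G)$, and note that $a_{\max}=RM$. If $G$ is colorable, $A$ is schedulable by Lemma 4.5. If not, $(1+\epsilon)A$ is unschedulable by Lemmas 4.6 and 4.7. In each case only one answer to the approximate problem is correct, so that answer decides colorability.

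By Lemma 4.4 the reduction is polynomial in unary. An algorithm with the last stated running time would decide colorability in time $2^{O(\nu^{39/40})}$, contradicting ETH. ∎

## 5 Consequences for Related Problems

In bamboo garden trimming [5], the input is a list of growth rates $h_1,\dots,h_m$. The goal is a schedule that minimizes the height $\max_ih_iD_i$, where $D_i$ is the longest gap between consecutive occurrences of task $i$.

**Corollary 5.1.** A schedule of height at most $(1+\epsilon)\mathrm{OPT}+\max_ih_i$ can be computed in time $2^{\tilde O(1/\epsilon^3)}$ times a polynomial in the input length.

*Proof.* Let $h=\sum_ih_i$, so that $h\le\mathrm{OPT}\le2h$ [5]. For $y=h,\ (1+\epsilon)h,\ (1+2\epsilon)h,\dots$, run Algorithm 1 on the periods $a_i=\lfloor y/h_i\rfloor$, and stop when it constructs a schedule. This instance is schedulable once $y\ge\mathrm{OPT}$. So we stop after $O(1/\epsilon)$ calls, with $y\le(1+\epsilon)\mathrm{OPT}$.

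The gaps of task $i$ are at most $\lceil(1+\epsilon)a_i\rceil$. The height is therefore at most $(1+\epsilon)^2\mathrm{OPT}+\max_ih_i$. Rescaling $\epsilon$ completes the proof. ∎

Because of the additive term, this does not improve the worst-case ratio $9/7$ of [16]. For instances in which no single rate is a large share of the total, Fetik [2] gives a ratio close to $1$ by a different method.

In pinwheel covering [10], a *covering* for periods $(a_1,\dots,a_m)$ is a schedule without holidays in which $\sigma_i(I)\le\lceil|I|/a_i\rceil$ for all $i$ and $I$.

**Corollary 5.2.** Given a dense integer instance $A$ and an integer $1/\epsilon$ in unary, it is NP-hard to distinguish the case where $A$ has a covering from the case where $A/(1+\epsilon)$ has none.

*Proof.* Use Algorithm 3. If $G$ is colorable, the exact schedule of Lemma 4.5 is a covering, since $A$ is dense. Conversely, let $\sigma$ be a covering for $A/(1+\epsilon)$. For $|I|\le1/\epsilon$ we have
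$$\sigma_i(I)\le\lceil(|I|+1)/a_i\rceil\le|I|/a_i+1 .$$
The proof of Lemma 4.6, applied to the functions $-g_i$ in place of $g_i$, shows that $\sigma$ is balanced on an interval of $H$ slots. By Lemma 4.7, $G$ is colorable. ∎

In the constant gap problem [14], the input is a list of demands $d_1,\dots,d_m$ with sum $d$. The question is whether some sequence contains each letter $i$ at constant distance $d/d_i$. It is NP-complete [12], and we obtain a gap version.

**Corollary 5.3.** It is NP-hard to distinguish demands that admit a constant gap sequence from demands for which every sequence in $[m]^{\mathbb Z}$ has an interval $I$ and a letter $i$ whose count in $I$ differs from $|I|d_i/d$ by more than $1$.

*Proof.* Take $A$ from Algorithm 3. Let $d$ be the least common multiple of its periods, and let $d_i=d/a_i$. Apply Lemmas 4.5 and 4.7. ∎

The constant $1$ cannot be raised to $2$, since Tijdeman's theorem [19] always gives a sequence in which all these differences are below $2$.

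## A Omitted Proofs from Section 3

### Proof of Lemma 3.1

Let $I$ be a block of level $j$, and let $s,t$ be $j$-states. A *filling of $I$ from $s$ to $t$* chooses $x_\kappa(B)$ for all blocks $B\subseteq I$ so that the following hold.

- (P2) and (P3) hold for these blocks.
- When the values listed in $s$ are placed just before $I$, each thick class satisfies (P1) on every run of $c$ blocks that ends inside $I$.
- The last $c-1$ values of each thick class are then those listed in $t$.

Thin classes satisfy (P1) automatically, by (P3).

We claim that $T_j(s,t)$ is the least load of a filling from $s$ to $t$. For $j=0$, a filling is a step that obeys the load bound. For $j>0$, a filling consists of the requests made in $I$ itself, a filling of the left half from $s^-$ to some state $r$, and a filling of the right half from $r$ to $t^-$. The only further condition is that their total load is at most $(1+1/n)2^j$. For fixed $r$ the three parts can be minimized separately, so the claim follows by induction.

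Cutting a plan into blocks of level $J$ gives a doubly infinite walk in the graph of Line 4. That graph is finite, so it has a cycle. Conversely, repeating fillings along a cycle gives a plan.

After Line 2 there are at most $5n\lambda$ thick levels. Each has at most $2n$ classes, and each class lists fewer than $2n$ values. The number of $j$-states is therefore at most
$$K=(U+1)^{20n^3\lambda}=2^{O(n^3\log^2n)} .$$
At most $K$ steps leave a state, so each table takes $K^{O(1)}$ operations, as does the search for a cycle. Classifying the tasks takes $O(m)$ operations. The numbers $\delta_\ell$ have the common denominator $2^J\operatorname{lcm}(1,\dots,2n)$, which has $O(J+n)$ bits. ∎

### Proof of Lemma 3.2

Let $\sigma$ be valid for $A$. Then $\sum_\ell\delta_\ell\le D(A)\le1$.

For a thick class $\kappa=(\ell,c)$, let $x_\kappa(B)$ be the number of slots of $B$ that $\sigma$ gives to tasks of $\kappa$, rounded up to a multiple of $u_\ell$. This lies in $X_\ell$ because $u_\ell$ divides $2^\ell$. Any $c$ consecutive blocks have total length $c2^\ell$, so they contain every task of $\kappa$. This gives (P1). For thin classes, use the values prescribed by (P3), which also satisfy (P1).

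It remains to check (P2). Fix a block $I$ of level $j$. Let $Y_{\rm thick}$ and $Y_{\rm thin}$ count the slots of $I$ that $\sigma$ gives to thick and thin tasks of level at most $j$. Then $Y_{\rm thick}+Y_{\rm thin}\le2^j$.

*Thick classes.* Rounding adds nothing if $u_\ell=1$, and otherwise adds at most $2^\ell/U$ per block. So each class adds at most $2^j/U$ within $I$. There are at most $10n^2\lambda$ thick classes, and $U\ge64n^4\lambda$. The thick load of $I$ is thus at most
$$Y_{\rm thick}+\frac{2^j}{4n}.\tag{1}$$

*Thin classes.* We have $\lceil m_\kappa/c\rceil\le m_\kappa/c+1$, and each level has at most $2n$ classes. Using $2^\lambda\ge8n^2$, the thin load of $I$ is at most
$$2^j\sum_{\text{thin }\ell\le j}\delta_\ell+2^j\sum_{\ell>\lambda}\frac{2n}{2^\ell}\ \le\ 2^j\sum_{\text{thin }\ell\le j}\delta_\ell+\frac{2^j}{4n}.\tag{2}$$
At most $\lambda$ levels lie in the range $j-\lambda<\ell\le j$. By the definition of thinness,
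$$2^j\sum_{\text{thin }\ell\le j}\delta_\ell\ \le\ 2^j\sum_{\text{thin }\ell\le j-\lambda}\delta_\ell+\frac{2^j}{4n}.\tag{3}$$

Now consider a task of class $(\ell,c)$ with $\ell\le j-\lambda$. Its period is at most $c2^\ell\le2n2^{j-\lambda}\le2^j/(4n)$. The number of its occurrences in $I$ is therefore at least
$$\frac{2^j}{c2^\ell}-1\ \ge\ \Big(1-\frac1{4n}\Big)\frac{2^j}{c2^\ell}.$$
Summing over the thin tasks of these levels and using $\sum_\ell\delta_\ell\le1$ gives
$$2^j\sum_{\text{thin }\ell\le j-\lambda}\delta_\ell\ \le\ Y_{\rm thin}+\frac{2^j}{4n}.\tag{4}$$

By (1)–(4), the load of $I$ is at most $Y_{\rm thick}+Y_{\rm thin}+2^j/n\le(1+1/n)2^j$. ∎

### Proof of Lemma 3.3

Let $\varphi(t)=t+\lfloor t/n\rfloor$. The *stretch* of an interval $I=[t,t')$ is $I^*=[\varphi(t),\varphi(t'))$. Stretching preserves inclusion, disjointness and order, and
$$\lfloor(1+1/n)|I|\rfloor\le|I^*|\le\lceil(1+1/n)|I|\rceil .$$

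Process the levels $0,\dots,J$ in order. The requests made in a block $I$ take the leftmost free slots of $I^*$, in a fixed order of the classes. At that moment, the occupied slots of $I^*$ are exactly those taken by blocks strictly inside $I$. The load of $I$ is an integer, so (P2) shows that it is at most $|I^*|$. Hence every request gets a slot.

Fix a class $\kappa=(\ell,c)$. Number its requests consecutively by the integers, in the order of their slots. Give request $r$ to the task of $\kappa$ with index $r\bmod m_\kappa$. Suppose request $r$ is made in the $b$-th block of level $\ell$. By (P1), blocks $b+1,\dots,b+c$ contain at least $m_\kappa$ later requests. So request $r+m_\kappa$ is made in block $b+c$ or earlier.

Let $\tau_j$ be the occurrences of a task of $\kappa$, and let $a$ be its period.

If $\ell=0$, then $c=a$. A block $\{t\}$ has load at most $1$, so its request takes slot $\varphi(t)$. If $\tau_j=\varphi(t)$, then
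$$\tau_{j+k}-\tau_j\le\varphi(t+ka)-\varphi(t)\le\lceil(1+1/n)ka\rceil\le\lceil(1+\epsilon)ka\rceil .$$

If $\ell\ge1$, two consecutive occurrences lie in the stretch of $c+1$ consecutive blocks. Since $c2^\ell\le a+2^\ell$ and $2^\ell\le a/n$,
$$\tau_{j+1}-\tau_j\le\Big(1+\frac1n\Big)(c+1)2^\ell\le\Big(1+\frac1n\Big)\Big(1+\frac2n\Big)a\le(1+\epsilon)a .$$

In both cases Lemma 2.1 applies with period $(1+\epsilon)a$. ∎

### Proof of Lemma 3.4

With each finite table entry, store a minimizing step and middle state. Also store the number of requests of each thick class in the resulting filling. Store the cycle as an array, with prefix sums of these counts. This determines a periodic plan, and we evaluate the schedule built from it in the proof of Lemma 3.3.

Given a slot $t$, find the integer $z$ with $\varphi(z)\le t<\varphi(z+1)$. Locate the block of level $J$ that contains $z$ on the cycle, and follow the stored minimizers down to level $0$. This gives the table entries of all blocks containing $z$ and of their siblings.

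Now move back up, maintaining the rank of $t$ among the free slots of the current stretched block. On moving from a right half to its parent, add the number of free slots of the left half. That number is its stretched length minus its load. If the rank is at most the number of requests made in the current block, it identifies the request that occupies $t$. Otherwise subtract that number and continue. A slot that is still free after level $J$ is a holiday.

It remains to find the number of the request within its class, counted from time $0$. For a thick class, this follows from the stored counts of the left siblings on the path and the prefix sums on the cycle. For a thin class, it follows from the constant in (P3). Reducing modulo $m_\kappa$ gives the task. ∎

## B Omitted Proofs from Section 4

### Proof of Lemma 4.2

Fix a proper coloring, and let $uv$ be an edge of color $c$. For each of the other two colors $c'$, merge the $s_{c'}$ copies of $p_up_vs_{c'}$ into one copy of $p_up_v$. There are now $\min(p_u,p_v)$ copies of $p_up_v$, and they merge into one copy of a prime.

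Since $s_c>p_up_v$, Lemma 2.3 gives $s_c=\alpha p_u+\beta p_v$ with $\alpha,\beta\in\mathbb N$. Both are positive, because $s_c$ is a prime different from $p_u$ and $p_v$. Merge the copies of $p_up_vs_c$ into $\alpha$ copies of $p_vs_c$ and $\beta$ copies of $p_us_c$.

Every vertex $v$ meets an edge of every color $c$. After all edges are processed, there are therefore more than $p_vs_c-p_v-s_c$ copies of $p_vs_c$. By Lemma 2.3 they merge into copies of $p_v$ and $s_c$.

Only primes remain, say $k_\pi$ copies of $\pi$. Since $\sum_\pi k_\pi/\pi=w$ is an integer, each $\pi$ divides $k_\pi$. Merging once more leaves $w$ copies of $1$. ∎

### Mixed differences

Let $\Pi$ be the product of the primes used in one list. By the Chinese remainder theorem, a function on $\mathbb Z$ with period $\Pi$ is a function of the coordinates $x_\pi\in\mathbb Z/\pi$, one for each prime $\pi\mid\Pi$. If it has period $q\mid\Pi$, it depends only on the coordinates with $\pi\mid q$.

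A *difference along $\pi$* maps $f$ to $f|_{x_\pi=a}-f|_{x_\pi=b}$, for fixed $a,b\in\mathbb Z/\pi$. A *mixed difference along* a set $S$ of primes applies one difference along each $\pi\in S$. It annihilates every function that is independent of some coordinate in $S$.

**Lemma B.1.** Suppose that all mixed differences along $\{p,p'\}$ of a function $g:\mathbb Z/p\times\mathbb Z/p'\to\mathbb N$ vanish. Then $g(x,y)=g_1(x)+g_2(y)$, where $g_1$ and $g_2$ take values in $\mathbb N$. In particular, the sum of all values of $g$ lies in $p\mathbb N+p'\mathbb N$.

*Proof.* Let $(x_0,y_0)$ minimize $g$. Take $g_1(x)=g(x,y_0)-g(x_0,y_0)$ and $g_2(y)=g(x_0,y)$. ∎

### Proof of Lemma 4.3

For each distinct modulus $q$, let $N_q(z)$ be the number of chosen classes of modulus $q$ that contain $z$. The sum of $N_q$ over $\mathbb Z/q$ is the number of copies of $q$. By assumption, $\sum_qN_q$ is constant.

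Fix an edge $uv$ and a color $c$, and let $q=p_up_vs_c$. No other modulus is divisible by all three primes, so all mixed differences of $N_q$ along $\{p_u,p_v,s_c\}$ vanish. Fixing the coordinate of $s_c$ cuts $N_q$ into $s_c$ slices. These slices therefore have the same mixed differences along $\{p_u,p_v\}$. There are two cases.

*Case 1: these differences all vanish.* Apply Lemma B.1 to each slice. It writes $N_q$ as the sum of an $\mathbb N$-valued function of period $p_us_c$ and an $\mathbb N$-valued function of period $p_vs_c$. We say that $uv$ *takes* color $c$. Add these two functions to $N_{p_us_c}$ and $N_{p_vs_c}$, and discard $N_q$.

*Case 2: some difference is nonzero.* Then no slice is zero. The values of $N_q$ sum to $s_c$, so each slice is the indicator of a single point. Since $p_u,p_v\ge3$, for any two distinct points there is a rectangle that has the first as a corner but not the second. Indicators of distinct points thus have different mixed differences, and all slices must be equal. So $N_q$ is the indicator of one class modulo $p_up_v$. Add it to $N_{p_up_v}$, and discard $N_q$.

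Do this for every edge and color. The total is still constant, and every remaining modulus has at most two prime factors. A mixed difference along $\{\pi,\pi'\}$ annihilates every term except the updated $N_{\pi\pi'}$, so it annihilates that term too. By Lemma B.1, the sum of the updated $N_{\pi\pi'}$ over $\mathbb Z/\pi\pi'$ lies in $\pi\mathbb N+\pi'\mathbb N$.

For an edge $uv$, this sum is $\min(p_u,p_v)-2$ plus the number of colors that the edge does not take. If the edge took two or more colors, the sum would be positive and smaller than both primes. So each edge takes at most one color.

For a vertex $v$ and a color $c$, the sum would be $p_vs_c-p_v-s_c$ if no edge at $v$ took $c$. Lemma 2.3 excludes this. So all three colors are taken at every vertex.

Each vertex has three edges, so they take one color each and these colors are distinct. This is a proper coloring. ∎

### Proof of Lemma 4.4

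The small primes are $O(\nu\log\nu)$. By Bertrand's postulate, the large primes are $O(\nu^2\log^2\nu)$. Hence $M=O(\nu^4\log^4\nu)$ and $m=O(\nu^4\log^3\nu)$.

Each list has $O(\nu)$ distinct moduli, and the copies of one modulus contribute less than $1$ to its sum. So $R=O(\nu)$. It follows that
$$1/\epsilon=O(m^2R^2M^7)=O(\nu^{38}\log^{34}\nu)=O(\nu^{39}).$$
The density is $(w_1+\dots+w_5)/R=1$. All steps take time polynomial in $\nu$. ∎

### Proof of Lemma 4.6

Let $\sigma$ be valid for $(1+\epsilon)A$, with its holidays filled arbitrarily. Let $T=(ma_{\max}+1)H$.

Consider an interval $I$ with $|I|\le T$, and put $k=\lceil|I|/a_i\rceil-1$. Then $ka_i\le|I|-1$. Since $\epsilon|I|\le1$, we get $(1+\epsilon)ka_i\le|I|$. Validity gives
$$\sigma_i(I)\ge k\ge|I|/a_i-1 .$$

For $0\le t\le T$, define $g_i(t)=\sigma_i([0,t))-t/a_i$. These functions have the following properties.

- $g_i(0)=0$, and every value of $g_i$ is a multiple of $1/a_i$.
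- $\sum_ig_i(t)=0$, because $A$ is dense and there are no holidays.
- $g_i(t')\ge g_i(t)-1$ whenever $t\le t'$.

The rest of the proof uses only these properties. Let $G_i(t)=\max_{s\le t}g_i(s)$. Then
$$G_i(t)-1\le g_i(t)\le G_i(t),$$
so $\sum_iG_i(T)\le m$. Each $G_i$ starts at $0$, is nondecreasing, and increases in jumps of at least $1/a_{\max}$. Hence there are at most $ma_{\max}$ times $t\in\{1,\dots,T\}$ at which some $G_i$ jumps.

One of the $ma_{\max}+1$ segments $\{kH+1,\dots,(k+1)H\}$ therefore contains no jump. For $kH\le t\le(k+1)H$, each $g_i$ stays in a fixed interval of length $1$. So $\sigma$ is balanced on $[kH,(k+1)H)$. ∎

### Proof of Lemma 4.7

Suppose that $G$ is not colorable and that $\sigma$ is balanced on $[0,H)$. We may assume this position after shifting time. Write $a_i=Rq_i$.

**Step 1: a sum of sawtooth functions is almost constant.** For $0\le t\le H$, let $g_i(t)=\sigma_i([0,t))-t/a_i$. Let $\gamma_i$ be the maximum of $g_i$ on this range, and put $e_i(t)=\gamma_i-g_i(t)$. Balance and density give
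$$0\le e_i(t)\le1,\qquad e_i(t)\equiv\gamma_i+t/a_i\pmod1,\qquad\sum_ie_i(t)=\sum_i\gamma_i .$$
Thus $e_i(t)=\{\gamma_i+t/a_i\}$ unless $e_i(t)=1$.

If $e_i(t)=1$ and $t<H$, then $\sigma(t)=i$, since otherwise $e_i(t+1)>1$. At each time, at most one task is therefore exceptional. For $0\le t<H$, the sum $\sum_i\{\gamma_i+t/a_i\}$ equals either $\sum_i\gamma_i$ or $\sum_i\gamma_i-1$.

Write $\gamma_i=-b_i/q_i+\rho_i$, with $b_i\in\mathbb Z$ and $0\le\rho_i<1/q_i$. At time $t=Rz$ we have $\{\gamma_i+t/a_i\}=\{(z-b_i)/q_i\}+\rho_i$. For all $z\in\mathbb Z$ define
$$f_r(z)=\sum_{\text{tasks } i\text{ from }Q_r}\Big\{\frac{z-b_i}{q_i}\Big\},\qquad f=f_1+\dots+f_5 .$$
We have shown that
$$|f(z)-f(z')|\le1\qquad\text{whenever }0\le z,z'<9mM^6.\tag{5}$$

**Step 2: each list contributes a variation of $1/4$.** Let $N_r(z)$ be the number of tasks $i$ from $Q_r$ with $z\equiv b_i\pmod{q_i}$. Then
$$f_r(z)-f_r(z-1)=w_r-N_r(z).$$
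So any two values of $f_r$ differ by an integer. By Lemma 4.3, $N_r$ is not constant, and hence neither is $f_r$.

Choose a maximal nonempty set $S_r$ of primes of the $r$-th list such that some mixed difference $\Delta$ along $S_r$ does not annihilate $f_r$. Some single term of $f_r$ survives $\Delta$, so all primes in $S_r$ divide one modulus. Hence $|S_r|\le3$, and their product $P_r$ is at most $M$. By maximality, $\Delta f_r$ is independent of every remaining coordinate. It is therefore a constant, and this constant is a nonzero integer.

For a residue $\alpha$ modulo $P_r$, let $\bar f_r(\alpha)$ be the mean of $f_r$ on the class $\alpha+P_r\mathbb Z$. This is the average over all coordinates outside $S_r$, so $\Delta\bar f_r$ is the same nonzero integer. But $\Delta\bar f_r$ is a sum of $2^{|S_r|-1}\le4$ differences of two values of $\bar f_r$. Hence there are residues $\alpha_r^+$ and $\alpha_r^-$ with
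$$\bar f_r(\alpha_r^+)-\bar f_r(\alpha_r^-)\ge\tfrac14 .$$

**Step 3: the variations add up within the window.** Let $P=P_1\cdots P_5\le M^5$. The lists use disjoint primes. So there are $\alpha^+,\alpha^-\in\{0,\dots,P-1\}$ with $\alpha^\pm\equiv\alpha_r^\pm\pmod{P_r}$ for every $r$. For the same reason, the mean of $f$ on $\alpha^\pm+P\mathbb Z$ is $\sum_r\bar f_r(\alpha_r^\pm)$. These two means differ by at least $5/4$.

Let $\Lambda=9mM$, and average $f$ over the points $\alpha^\pm+Pj$ with $0\le j<\Lambda$. All these points lie in the range covered by (5). As a function of $j$, each of the $m$ terms of $f$ has period at most $M$ and takes values in $[0,1)$. Its average over these $j$ is therefore within $M/\Lambda$ of its mean.

So each of the two averages of $f$ is within $mM/\Lambda=1/9$ of the corresponding mean. The two averages then differ by at least
$$\frac54-\frac29>1,$$
which contradicts (5). ∎
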